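\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Law}{\mathcal{L}'}
\newcommand{\Was}{\mathcal{W}_1}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bW}{\mathbf{W}}
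\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Optimal convergence rates in mean field control with multiplicative common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which the value of an $N$-particle control problem on the $d$-dimensional torus converges to its mean field limit when the common noise is not additive. The common and idiosyncratic volatilities may depend on the state, on the distribution and on an endogenous common factor. The idiosyncratic noise is non-degenerate, and the costs are only Lipschitz for the $1$-Wasserstein distance. The rate is $N^{-1/d}$ for $d\geq3$ and $(\log N/N)^{1/2}$ for $d=2$. For $d=1$ it is $N^{-2p/(3p+1)}$, where $p\in[1,2]$ is the smoothness of the Lagrangian in the control, hence $N^{-4/7}$ for the usual Lagrangians. None of these rates can be improved.
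\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General introduction}
Mean field control (MFC) is the limit, as $N\to\infty$, of the problem of a planner who steers $N$ interacting diffusions. The convergence problem asks for the size of the gap between the value $V^N$ of the planner and the value $U$ of the limit problem. We find the optimal order of this gap under a multiplicative common noise, that is, a noise whose volatility depends on the position of the particle and on the state of the whole system. No convexity or differentiability in the measure is assumed, so $U$ need not be differentiable and optimal controls need not be unique.

Convergence without a rate was proved by Lacker \cite{Lacker} and, for a general common noise, by Djete, Possama\"i and Tan \cite{DPT}. The rate is $1/N$ when $U$ is smooth \cite{GPW}. For smooth data and no common noise, this remains true locally on an open dense set \cite{CJMS}. A global algebraic rate without smoothness of $U$ was first obtained by Cardaliaguet, Daudin, Jackson and Souganidis \cite{CDJS}. It was improved, under various assumptions, in \cite{DDJ,CDJM,BEZ}. Daudin, Delarue and Jackson \cite{DDJ} asked whether, for costs which are regular for the $1$-Wasserstein distance, the gap is bounded by the rate of convergence of empirical measures. Munoz \cite{Munoz} recently proved that it is when the volatilities are constant, and that this is optimal for $d\geq2$. For $d=1$ and without common noise, he found that the optimal exponent is $4/7$ rather than $1/2$.

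In \cite{CDJS,CDJM,BEZ,Munoz} the common noise is additive. It can then be removed from the dynamics by a translation, at the price of one finite dimensional variable, see for instance \cite{BEZ,BM}. A multiplicative noise deforms the distribution, and no translation removes it. Bayraktar, Ekren, He and Zhang \cite{BEHZ} proved a comparison principle for equations with such a noise, and mention convergence rates as a question to be revisited in that setting. Lauri\`ere and Talbi \cite{LT} allow a general common noise in discrete time, with a bound proportional to the number of time steps. To our knowledge, no sharp rate was known in continuous time for non-smooth problems with multiplicative common noise.

\subsection{Setting and motivation}
The particles move on the torus $\T^d$. They interact through their empirical measure $\mu_t$ and through a common factor $\theta_t\in\R^{d'}$:
\begin{equation}\label{eq:particles}
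\left\{
\begin{aligned}
dX^i_t&=\alpha^i_t\,dt+\sigma(X^i_t,e_t)\,dW^i_t+\gamma(X^i_t,e_t)\,dB_t, && X^i_0=x^i,\\
d\theta_t&=b(e_t)\,dt+\eta(e_t)\,dB_t, && \theta_0=\theta,\\
e_t&=(\theta_t,\mu_t),\qquad \mu_t=\tfrac1N\textstyle\sum_{i}\delta_{X^i_t}.
\end{aligned}
\right.
\end{equation}
Here $B,W^1,\dots,W^N$ are independent Brownian motions, and $B$ is the common noise. We call $e_t$ the \emph{environment}. The factor $\theta_t$, which may be absent, is an endogenous common noise of the kind considered for games in \cite{BM}. With $\bx=(x^1,\dots,x^N)$, the value of the planner is
\[
V^N(\theta,\bx)=\inf_\alpha\ \E\Big[\int_0^T\frac1N\sum_{i=1}^NL(X^i_t,\alpha^i_t,e_t)\,dt+G(e_T)\Big].
\]
The mean field dynamics are
\begin{equation}\label{eq:meanfield}
\left\{
\begin{aligned}
dY_t&=\beta_t\,dt+\sigma(Y_t,e_t)\,dW_t+\gamma(Y_t,e_t)\,dB_t, && Y_0\sim m,\\
d\theta_t&=b(e_t)\,dt+\eta(e_t)\,dB_t, && \theta_0=\theta,\\
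e_t&=(\theta_t,m_t),\qquad m_t=\mathcal L(Y_t\,|\,B),
\end{aligned}
\right.
\end{equation}
and $U(\theta,m)$ is the infimum of the expectation of $\int_0^TL(Y_t,\beta_t,e_t)\,dt+G(e_T)$.

Let $m_\bx=\frac1N\sum_i\delta_{x^i}$. In Theorems \ref{thm:general} and \ref{thm:one} we prove that
\begin{equation}\label{eq:main}
\sup_{\theta,\bx}\big|V^N(\theta,\bx)-U(\theta,m_\bx)\big|\leq C
\begin{cases}
N^{-1/d}&\text{if } d\geq3,\\
N^{-1/2}\sqrt{\log(1+N)}&\text{if } d=2,\\
N^{-2p/(3p+1)}&\text{if } d=1.
\end{cases}
\end{equation}
The exponent $p\in[1,2]$ measures the smoothness of $L$ in the control, and $p=2$ for the Lagrangians of \cite{DDJ,Munoz}. Each rate is optimal for the class of data we consider. The constant $C$ stays bounded when $T$ stays bounded, so \eqref{eq:main} is also uniform in the initial time.

To compare the two values, we start from a control for one problem and let the other system imitate it. We use the recoupling device of Munoz \cite{Munoz}: the control is copied along an optimal transport plan, which is refreshed on a fine time grid. In \cite{Munoz} the resulting error is estimated by Duhamel's formula for the heat semigroup. A multiplicative noise raises two difficulties.

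First, the heat semigroup is replaced by the propagator of a stochastic partial differential equation (SPDE). The propagator from $s$ to $t$ depends on all the noises during $[s,t]$, so it cannot be placed inside an It\^o integral. We therefore split the error in two. The part created by the drifts is a Lebesgue integral, and we estimate it in the dual of Lipschitz functions by a conditional Bismut formula. The part created by the noises $W^i$ is estimated in a Hilbert norm by an energy method, which needs no propagator.

Second, to go below $N^{-1/2}$ in dimension one, the mean field control must compensate the noise of the particles without being correlated with their controls. In \cite{Munoz} this is achieved by using the future of the noise that drives $\mu_t$. That noise is carried by the future positions of the particles, which depend on the future of $B$, and so it is not available here. We group the particles according to their \emph{present} positions and use only the future increments of the $W^i$. The same correction, applied with a delay, gives the opposite inequality.

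\subsection{Organization of the paper}
Section \ref{sec:problems} contains the assumptions and the reduction to bounded controls. Section \ref{sec:linear} is devoted to a stability estimate for linear stochastic Fokker--Planck equations. In Section \ref{sec:general} we construct the imitating system and obtain the rate of empirical measures in every dimension. In Section \ref{sec:one} we prove the faster one-dimensional rate and its optimality.

\subsection{Notation}
\begin{enumerate}
\item[-] $\rho$ is the distance on $\T^d=\R^d/\Z^d$. Functions on $\T^d$ are periodic functions on $\R^d$. State processes take values in $\R^d$, and their laws are projected on $\T^d$.
\item[-] $\Was$ is the $1$-Wasserstein distance on $\mathcal P(\T^d)$. The space of environments $\mathcal E=\R^{d'}\times\mathcal P(\T^d)$ carries the distance $\dd((\theta,m),(\theta',m'))=|\theta-\theta'|+\Was(m,m')$.
\item[-] $\langle\varphi,y\rangle$ is the pairing of a function with a measure or a distribution. The total variation norm of a vector or matrix valued measure $Q$ is $\|Q\|_{TV}$.
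\item[-] For $k\in\Z^d$ we set $\chi_k(x)=e^{-2\pi\mathrm ik\cdot x}$ and $\hat y(k)=\langle\chi_k,y\rangle$. For $k\in\R^d$ we set $\langle k\rangle=(1+|k|^2)^{1/2}$.
\item[-] $(\Omega,\PP)$ is the canonical space of $B$ and $\bW=(W^1,\dots,W^N)$ on $[0,\infty)$, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. We use the augmented filtrations
\[
\cF_t=\sigma(B_s,\bW_s;\,s\leq t),\qquad \cG_t=\cF_t\vee\sigma(\bW),\qquad \cH_t=\cF_t\vee\sigma(B).
\]
Thus $B$ is a $\cG$-Brownian motion and $\bW$ is an $\cH$-Brownian motion. These enlargements do not change the It\^o integrals of $\cF$-progressive processes.
\item[-] A second space $(\Omega',\PP')$ carries $W$ and, independently, a sequence of independent uniform variables. This sequence and $(W_s)_{s\leq t}$ generate $\cF'_t$. For a variable on $\Omega\times\Omega'$, we write $\E'$ and $\Law$ for its expectation and its law under $\PP'$, with $\omega\in\Omega$ fixed. We set $\EE=\E\E'$.
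\item[-] Constants $C$ depend on the data and on an upper bound for $T$. They never depend on $N$, on the initial condition or on the controls.
\end{enumerate}

\subsection{Preliminaries}
We shall use the singular Gr\"onwall lemma, see \cite[Lemma 7.1.1]{Henry}.

\begin{lemma}\label{lem:gronwall}
Let $g\geq0$ be bounded and measurable on $[0,T]$, with $g(t)\leq a+C_1\int_0^t(t-s)^{-1/2}g(s)\,ds$ for all $t$. Then $g\leq C_2a$, where $C_2$ depends only on $C_1$ and on an upper bound for $T$.
\end{lemma}

We also need a commutator estimate of a classical type, with a constant which is uniform in two parameters.

\begin{lemma}\label{lem:commutator}
For $\varepsilon,h\in[0,1]$, let $\Lambda$ be the Fourier multiplier with symbol $\Lambda(k)=\langle k\rangle^{-1}\langle\varepsilon k\rangle^{-d-2}\langle hk\rangle^{-2}$. Let $f\in C^{2d+8}(\T^d)$, and let $y$ be a distribution of order at most two such that $\Lambda y\in L^2$. Then, with $C$ depending only on $d$,
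\[
\|\Lambda(fy)-f\Lambda y\|_{H^1}\leq C\|f\|_{C^{2d+8}}\|\Lambda y\|_{L^2}.
\]
\end{lemma}

\begin{proof}
On $\R^d$ we have $|D\Lambda(k)|\leq(d+5)\Lambda(k)/\langle k\rangle$. Peetre's inequality gives $\Lambda(k)/\langle k\rangle\leq C\langle k-l\rangle^{d+6}\Lambda(l)/\langle l\rangle$. By the mean value theorem,
\[
\langle k\rangle\,|\Lambda(k)-\Lambda(l)|\leq C\langle k-l\rangle^{d+8}\Lambda(l).
\]
The $k$-th Fourier coefficient of the commutator is $\sum_l\hat f(k-l)(\Lambda(k)-\Lambda(l))\hat y(l)$. We conclude by Young's convolution inequality, since $\sum_k\langle k\rangle^{d+8}|\hat f(k)|\leq C\|f\|_{H^{2d+8}}$.
\end{proof}

\section{The control problems}\label{sec:problems}

\subsection{Assumptions and admissible controls}
The next two hypotheses are assumed in the whole paper, for some constant $C_0\geq1$. The dimension of $B$ is denoted by $d_0$.

\begin{hyp}\label{hyp:dynamics}
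The maps $\sigma:\T^d\times\mathcal E\to\R^{d\times d}$, $\gamma:\T^d\times\mathcal E\to\R^{d\times d_0}$, $b:\mathcal E\to\R^{d'}$ and $\eta:\mathcal E\to\R^{d'\times d_0}$ are bounded and Lipschitz. Moreover
\[
\sigma\sigma^{\top}\geq C_0^{-1}I_d,\qquad \sup_{e\in\mathcal E}\big(\|\sigma(\cdot,e)\|_{C^{2d+8}}+\|\gamma(\cdot,e)\|_{C^{2d+8}}\big)\leq C_0.
\]
\end{hyp}

\begin{hyp}\label{hyp:costs}
The map $G:\mathcal E\to\R$ is bounded and Lipschitz. The map $L:\T^d\times\R^d\times\mathcal E\to\R$ is convex in its second argument, and
\begin{enumerate}
\item[-] $C_0^{-1}|a|^2-C_0\leq L(x,a,e)\leq C_0(1+|a|^2)$,
\item[-] $|L(x,a,e)-L(x',a,e')|\leq C_0(1+|a|)\big(\rho(x,x')+\dd(e,e')\big)$.
\end{enumerate}
\end{hyp}

\begin{example}
One may take $\gamma(x,\theta,m)=\gamma_0(x,\theta)+\int\gamma_1(x,y)\,m(dy)$, where $\gamma_0,\gamma_1$ are smooth and bounded with bounded derivatives. No smallness, non-degeneracy or commutation condition is imposed on $\gamma$. A bounded Lipschitz interaction drift $f(x,e)$ is covered by the choice $L=\frac12|a-f(x,e)|^2+F(x,e)$, with $F$ bounded and Lipschitz.
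\end{example}

A particle control is a square integrable $\cF$-progressive process $(\alpha^1,\dots,\alpha^N)$. A mean field control consists of an $\cF'_0$-measurable variable $Y_0\in[0,1)^d$ with law $m$, and of a square integrable process $\beta$ which is progressive for the filtration generated by $B$ and $\cF'$. Then $m_t=\Law(Y_t)$. Since the coefficients are Lipschitz, \eqref{eq:particles} and \eqref{eq:meanfield} have unique strong solutions. This is the usual strong formulation. We refer to \cite{DPT,LSZ} for its equivalence with the weak and Fokker--Planck formulations.

After relabelling the uniform variables on $\Omega'$, we may assume that a given control leaves infinitely many of them unused. We may also allow $\beta$ to be $\cG\otimes\cF'$-progressive, still with $m_t=\Law(Y_t)$, without changing $U$. Indeed, $\bW$ is independent of $B$ and of $\cF'$. For almost every fixed path of $\bW$, such a process is therefore an admissible control, and the corresponding section of the solution solves \eqref{eq:meanfield}. By Fubini's theorem the expected cost is at least $U$. This argument is also used in \cite{Munoz}. From now on, mean field controls are taken in this larger class.

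It is convenient to have one notation for both problems. Let $\iota$ be $\cF'_0$-measurable and uniform on $\{1,\dots,N\}$. Let $(Z,u,\widetilde W)$ stand either for $(X^\iota,\alpha^\iota,W^\iota)$ or for $(Y,\beta,W)$. In both cases
\begin{equation}\label{eq:population}
dZ_t=u_t\,dt+\sigma(Z_t,e_t)\,d\widetilde W_t+\gamma(Z_t,e_t)\,dB_t,\qquad e_t=(\theta_t,\Law(Z_t)),
\end{equation}
and the cost is
\[
\cJ(u)=\EE\Big[\int_0^TL(Z_t,u_t,e_t)\,dt+G(e_T)\Big].
\]
We call $(Z,e)$ the \emph{population} controlled by $u$. The underlying filtration on $\Omega$ is $\cF$ for particles and $\cG$ for the mean field.

\subsection{Reduction to bounded controls}
We first record two stability properties of \eqref{eq:population}.

\begin{lemma}\label{lem:stability}
Let $(Z,e)$ be the population controlled by $u$, and let $\bar u$ be a control for the same problem. Let $\bar e=(\bar\theta,\bar m)$ be a continuous adapted process on $\Omega$, and assume that
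\[
d\bar Z_t=\bar u_t\,dt+\sigma(\bar Z_t,\bar e_t)\,d\widetilde W_t+\gamma(\bar Z_t,\bar e_t)\,dB_t,\qquad d\bar\theta_t=b(\bar e_t)\,dt+\eta(\bar e_t)\,dB_t,
\]
with $(\bar Z_0,\bar\theta_0)=(Z_0,\theta_0)$. Then the following hold for $t\leq T$.
\begin{enumerate}
\item[(i)] If $\bar u=u$, then $\EE\big[|Z_t-\bar Z_t|^2+\dd(e_t,\bar e_t)^2\big]\leq C\sup_{s\leq T}\E\big[\Was(\Law(\bar Z_s),\bar m_s)^2\big]$.
\item[(ii)] If $\bar m=\Law(\bar Z)$, then $\EE\big[|Z_t-\bar Z_t|+\dd(e_t,\bar e_t)\big]\leq C\int_0^t\EE|u_s-\bar u_s|\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Delta_t=|Z_t-\bar Z_t|+|\theta_t-\bar\theta_t|$. We have
\[
\dd(e_t,\bar e_t)\leq\E'\Delta_t+\Was(\Law(\bar Z_t),\bar m_t).
\]
Claim (i) follows from It\^o's isometry and Gr\"onwall's lemma applied to $\EE\Delta_t^2$. In case (ii), the Burkholder--Davis--Gundy inequality gives, for $h\leq1$,
\[
\EE\sup_{[s,s+h]}\Delta\leq\EE\Delta_s+\int_s^{s+h}\EE|u_r-\bar u_r|\,dr+C\sqrt h\ \EE\sup_{[s,s+h]}\Delta.
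\]
For small $h$ the last term can be absorbed, and we iterate.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is a constant $R$, independent of $N$ and of the initial condition, such that $V^N$ and $U$ are unchanged if the controls are required to satisfy $|u|\leq R$.
\end{lemma}

\begin{proof}
Let $R(t)=R_0e^{R_0(T-t)}$ with $R_0\geq2C_0$. Let $\bar u_t$ be the projection of $u_t$ on the ball of radius $R(t)$. On the event $\{|u_t|>R(t)\}$, convexity along the ray through $u_t$ gives
\[
L(x,u_t,e)-L(x,\bar u_t,e)\geq\frac{L(x,\bar u_t,e)-L(x,0,e)}{R(t)}\,|u_t-\bar u_t|\geq\frac{R(t)}{2C_0}\,|u_t-\bar u_t|.
\]
In $\cJ(u)$ we first replace $u$ by $\bar u$ in the second argument of $L$. We then replace $(Z,e)$ by the population controlled by $\bar u$. By Hypothesis \ref{hyp:costs} and Lemma \ref{lem:stability}(ii),
\[
\cJ(\bar u)-\cJ(u)\leq\int_0^T\Big(C+C\int_s^TR(t)\,dt-\frac{R(s)}{2C_0}\Big)\EE|u_s-\bar u_s|\,ds,
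\]
where $C$ does not depend on $R_0$. The bracket is at most $R(s)\big(2C/R_0-1/(2C_0)\big)$, which is negative for large $R_0$. We take $R=R(0)$.
\end{proof}

\section{Stability of linear stochastic Fokker--Planck equations}\label{sec:linear}
In this section $(e_t)$ is a given continuous $\cF$-adapted process with values in $\mathcal E$. No constant depends on it. We write $\sigma_t=\sigma(\cdot,e_t)$, $\gamma_t=\gamma(\cdot,e_t)$ and
\[
\mathsf A_t=\tfrac12\big(\sigma_t\sigma_t^\top+\gamma_t\gamma_t^\top\big),\qquad \cA_t\varphi=\operatorname{Tr}(\mathsf A_tD^2\varphi),\qquad \cB_t\varphi=\gamma_t^\top D\varphi.
\]

\subsection{Smoothing conditionally on the common noise}
Let $\Phi_{s,t}$ be the stochastic flow on $\Omega\times\Omega'$ defined by
\[
d\Phi_{s,t}(x)=\sigma_t(\Phi_{s,t}(x))\,dW_t+\gamma_t(\Phi_{s,t}(x))\,dB_t,\qquad\Phi_{s,s}(x)=x.
\]
It has a version which is $C^2$ in $x$, with derivatives continuous in $(s,t,x)$, see \cite{Kunita}. Given $\cG_s$, these derivatives have conditional moments of every order, bounded by deterministic constants. We define the random propagator and its smoothing constant by
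\[
P_{s,t}\varphi(x)=\E'\big[\varphi(\Phi_{s,t}(x))\big],\qquad
\Gamma_{s,t}(x)=\sup\big\{|D^2P_{s,t}\varphi(x)|:\ \varphi\in C^2(\T^d),\ \|D\varphi\|_\infty\leq1\big\}.
\]
The supremum can be restricted to a countable set, so $\Gamma$ is jointly measurable. The next lemma is a conditional form of the Bismut--Elworthy--Li formula \cite{EL}. It rests on integration by parts with respect to $W$ alone, as in \cite{BiM}.

\begin{lemma}\label{lem:bismut}
For $s<t\leq T$ and $x\in\T^d$, we have $\E\big[\Gamma_{s,t}(x)^2\,|\,\cG_s\big]\leq C/(t-s)$.
\end{lemma}

\begin{proof}
Write $\Phi_r$, $\Phi'_r$, $\Phi''_r$ for $\Phi_{s,r}(x)$ and its first two derivatives in $x$. Fix unit vectors $v,w$ and set
\[
h_r=\frac1{t-s}\,\sigma_r(\Phi_r)^{-1}\Phi'_rv,\qquad r\in[s,t].
\]
Let $\mathcal D$ be the Malliavin derivative with respect to $W$, and let $\partial_hF=\int_s^t\mathcal D_rF\,h_r\,dr$. The coefficients and $B$ do not depend on $\omega'$, so the usual rules for differentiating a stochastic differential equation apply \cite[Sections 2.2 and 2.3]{Nualart}. They give $\mathcal D_{r'}\Phi_r=\Phi'_r(\Phi'_{r'})^{-1}\sigma_{r'}(\Phi_{r'})$ for $r'\leq r$, hence
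\[
\partial_h\Phi_r=\frac{r-s}{t-s}\,\Phi'_rv.
\]
They also show that $M_r=\partial_h(\Phi'_rw)$ vanishes at $r=s$ and solves
\begin{align*}
dM_r={}&\big(D\sigma_r[M_r]+D^2\sigma_r[\partial_h\Phi_r,\Phi'_rw]\big)\,dW_r\\
&+\big(D\gamma_r[M_r]+D^2\gamma_r[\partial_h\Phi_r,\Phi'_rw]\big)\,dB_r+D\sigma_r[\Phi'_rw]\,h_r\,dr,
\end{align*}
where the coefficients are evaluated at $\Phi_r$. Since $\int_s^t|h_r|\,dr\leq C\sup_r|\Phi'_r|$, Gr\"onwall's lemma yields $\EE[|M_t|^2\,|\,\cG_s]\leq C$.

Let $F=D\varphi(\Phi_t)\cdot\Phi'_tw$, so that $\partial_hF=D^2\varphi(\Phi_t)[\Phi'_tv,\Phi'_tw]+D\varphi(\Phi_t)\cdot M_t$. Multiplication by a bounded variable on $\Omega$ commutes with $\mathcal D$. The duality formula therefore gives $\E'[\partial_hF]=\E'[F\int_s^th_r\cdot dW_r]$ almost surely, and we obtain
\[
D^2P_{s,t}\varphi(x)[v,w]=\E'\Big[D\varphi(\Phi_t)\cdot\Big(\Phi''_t[v,w]-M_t+\Phi'_tw\int_s^th_r\cdot dW_r\Big)\Big].
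\]
The vector in parentheses does not depend on $\varphi$, and its second moment given $\cG_s$ is at most $C/(t-s)$. It remains to let $v,w$ run through a basis.
\end{proof}

\subsection{The stability estimate}
Let $\mu,m$ be continuous $\cG$-adapted processes with values in $\mathcal P(\T^d)$. We assume that $\nu=\mu-m$ satisfies, for every smooth $\varphi$,
\begin{equation}\label{eq:spde}
\langle\varphi,\nu_t\rangle=\int_0^t\langle\cA_s\varphi,\nu_s\rangle\,ds+\int_0^t\langle\cB_s\varphi,\nu_s\rangle\cdot dB_s+\int_0^t\langle D^2\varphi,Q_s\rangle\,ds+\Xi_t(\varphi),
\end{equation}
where
\begin{equation}\label{eq:Xi}
\Xi_t(\varphi)=\frac1N\sum_{i=1}^N\int_0^tD\varphi(X^i_s)\cdot\sigma_s(X^i_s)\,dW^i_s-\int_0^t\langle D\varphi,J_s\rangle\,ds.
\end{equation}
Here the $X^i$ are continuous and $\cF$-adapted. The matrix valued measure $Q_s$ and the vector valued measure $J_s$ are $\cG$-progressive, and their total variations are bounded. We measure the size of $\Xi$ by its effect on the heat equation. For $k\in\Z^d$ and $\varepsilon\in(0,1]$, set
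\begin{equation}\label{eq:S}
z_t(k)=\int_0^te^{-4\pi^2|k|^2(t-s)}\,d\Xi_s(\chi_k),\qquad S(k)=\sup_{t\leq T}\E|z_t(k)|^2,\qquad
\Sigma_\varepsilon=\sum_{k\neq0}\frac{S(k)}{|k|^2\langle\varepsilon k\rangle^{2d+4}}.
\end{equation}
By It\^o's isometry $S$ is bounded, so $\Sigma_\varepsilon$ is finite.

\begin{prop}\label{prop:linear}
For all $t\leq T$ and $\varepsilon\in(0,1]$,
\[
\|\Was(\mu_t,m_t)\|_2\leq C\Big(\varepsilon+\Sigma_\varepsilon^{1/2}+\int_0^t\frac{\big\|\,\|Q_s\|_{TV}\big\|_2}{\sqrt{t-s}}\,ds\Big).
\]
\end{prop}

\begin{proof}
\textit{Step 1: the part created by $Q$.}
Define a $\cG$-adapted distribution $r_t$, of order at most two, by
\[
\langle\varphi,r_t\rangle=\int_0^t\langle D^2P_{s,t}\varphi,Q_s\rangle\,ds.
\]
Let $\|r_t\|_*$ be the supremum of $\langle\varphi,r_t\rangle$ over $\varphi\in C^2$ with $\|D\varphi\|_\infty\leq1$. Then $\|r_t\|_*\leq\int_0^t\int\Gamma_{s,t}\,d|Q_s|\,ds$. Since $Q_s$ is $\cG_s$-measurable, Lemma \ref{lem:bismut} and Minkowski's inequality give
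\begin{equation}\label{eq:r}
\big\|\,\|r_t\|_*\big\|_2\leq C\int_0^t\frac{\big\|\,\|Q_s\|_{TV}\big\|_2}{\sqrt{t-s}}\,ds.
\end{equation}
Applying It\^o's formula to $\varphi(\Phi_{s,t}(x))$ and taking $\E'$, we get
\[
P_{s,t}\varphi=\varphi+\int_s^tP_{s,s'}\cA_{s'}\varphi\,ds'+\int_s^tP_{s,s'}\cB_{s'}\varphi\cdot dB_{s'}.
\]
We differentiate twice in $x$ and integrate against $Q_s(dx)\,ds$. The stochastic Fubini theorem applies, because $Q_s$ is bounded and $\cG_s$-measurable and the derivatives of the flow have bounded conditional moments. It shows that $r$ satisfies \eqref{eq:spde} with $\Xi=0$. Hence $y=\nu-r$ satisfies \eqref{eq:spde} with $Q=0$. Note that $\hat y_s(0)=0$ and that, by \eqref{eq:r}, $\sup_{s\leq T}\E|\hat y_s(k)|^2=O(|k|^2)$.

\smallskip
\noindent\textit{Step 2: the part created by $\Xi$.}
Let $z_s$ be the distribution with Fourier coefficients $z_s(k)$. It has zero mean and solves $dz=\Delta z\,ds+d\Xi$. The difference $w=y-z$ solves
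\[
dw_s=(\cA_s^*y_s-\Delta z_s)\,ds+\cB_s^*y_s\cdot dB_s,\qquad w_0=0.
\]
The integrals against $\bW$ have cancelled, so this is an It\^o equation in the filtration $\cG$.

We use the energy method for SPDEs \cite{KR}, with a norm adapted to the final time. Fix $t\leq T$ and let $\kappa=\min(1/(2C_0),1/T)$. For $s\leq t$, let $\Lambda_s$ be the multiplier with symbol
\[
\Lambda_s(k)=\langle k\rangle^{-1}\langle\varepsilon k\rangle^{-d-2}\big(1+\kappa(t-s)|k|^2\big)^{-1}.
\]
Set $\tilde y_s=\Lambda_sy_s$, and define $\tilde z_s$ and $\tilde w_s$ in the same way. By the bounds on the Fourier coefficients, these three processes are bounded in $L^2(\Omega;H^2)$ for fixed $\varepsilon$. Lemma \ref{lem:commutator} gives
\[
\Lambda_s\cA_s^*y_s=\operatorname{div}(\mathsf A_sD\tilde y_s+g_s),\qquad \Lambda_s\cB_s^*y_s=-\gamma_s^\top D\tilde y_s+g'_s,
\]
with $\|g_s\|_{L^2}+\|g'_s\|_{L^2}\leq C\|\tilde y_s\|_{L^2}$. We also have $0\leq\partial_s\Lambda_s(k)\leq\kappa|k|^2\Lambda_s(k)$. We apply It\^o's formula to each Fourier coefficient, take expectations and sum. This yields, for almost every $s$,
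\[
\frac{d}{ds}\E\|\tilde w\|_{L^2}^2\leq\E\Big[\kappa\|D\tilde w\|_{L^2}^2-2\big(D\tilde w,\ \mathsf AD\tilde y+g-D\tilde z\big)_{L^2}+\|\gamma^\top D\tilde y-g'\|_{L^2}^2\Big].
\]
Substitute $\tilde y=\tilde w+\tilde z$. The terms which are quadratic in $D\tilde w$ add up to
\[
\kappa\|D\tilde w\|_{L^2}^2-\|\sigma^\top D\tilde w\|_{L^2}^2\leq-\frac1{2C_0}\|D\tilde w\|_{L^2}^2.
\]
By Young's inequality and $\|\tilde z\|_{L^2}\leq\|D\tilde z\|_{L^2}$, the right-hand side is thus at most $C\,\E[\|\tilde w\|_{L^2}^2+\|D\tilde z\|_{L^2}^2]$. Gr\"onwall's lemma now gives
\[
\E\|\tilde w_t\|_{L^2}^2\leq C\sum_{k\neq0}\frac{S(k)}{\langle k\rangle^2\langle\varepsilon k\rangle^{2d+4}}\int_0^t\frac{|k|^2\,ds}{(1+\kappa(t-s)|k|^2)^2}\leq\frac C\kappa\,\Sigma_\varepsilon.
\]
Since $\E\|\tilde z_t\|_{L^2}^2\leq\Sigma_\varepsilon$, we have proved that $\E\|\tilde y_t\|_{L^2}^2\leq C\Sigma_\varepsilon$.

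\smallskip
\noindent\textit{Step 3: conclusion.}
We smooth the test functions, as in \cite{BL}. Let $\varphi$ be $1$-Lipschitz and let $\varphi_\varepsilon=e^{\varepsilon^2\Delta}\varphi$. Then $\varphi_\varepsilon$ is smooth and $1$-Lipschitz, and $\|\varphi-\varphi_\varepsilon\|_\infty\leq C\varepsilon$. We have $\hat y_t(0)=0$ and $e^{-4\pi^2\varepsilon^2|k|^2}\leq C\langle\varepsilon k\rangle^{-d-2}$, so the Cauchy--Schwarz inequality gives $|\langle\varphi_\varepsilon,y_t\rangle|\leq C\|D\varphi\|_{L^2}\|\tilde y_t\|_{L^2}$. By Kantorovich duality,
\[
\Was(\mu_t,m_t)\leq C\varepsilon+\|r_t\|_*+C\|\tilde y_t\|_{L^2}.
\]
The result follows from \eqref{eq:r} and Step 2.
\end{proof}

\begin{remark}
Without the last factor in $\Lambda_s$, Step 2 would lose one derivative of $z$. This factor discounts the frequency $k$ outside a time window of length $|k|^{-2}$ before $t$, and the dissipation pays for its growth. In this way the estimate holds at a fixed time, as the terminal cost requires, with no logarithmic loss.
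\end{remark}

\section{Convergence at the rate of empirical measures}\label{sec:general}

\subsection{Leader and follower}
Fix $(\theta,\bx)$. Take a control bounded by $R$ for one of the two problems, and extend it by $0$ after $T$. The corresponding population is called the \emph{leader}, and $Z,u,e$ always refer to it. We speak of case (P) if the leader is the particle system, and of case (M) if it is the mean field system started from $m_\bx$.

We construct a system of the other kind, the \emph{follower}. For the moment it moves in the environment of the leader, which makes its Fokker--Planck equation linear. Its own environment is restored in Lemma \ref{lem:cost}. With $\sigma_t=\sigma(\cdot,e_t)$ and $\gamma_t=\gamma(\cdot,e_t)$, we thus have in both cases
\begin{equation}\label{eq:pair}
\begin{aligned}
dX^i_t&=\alpha^i_t\,dt+\sigma_t(X^i_t)\,dW^i_t+\gamma_t(X^i_t)\,dB_t, & \mu_t&=\tfrac1N\textstyle\sum_i\delta_{X^i_t},\\
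dY_t&=\beta_t\,dt+\sigma_t(Y_t)\,dW_t+\gamma_t(Y_t)\,dB_t, & m_t&=\Law(Y_t),
\end{aligned}
\end{equation}
with $X^i_0=x^i$ and $m_0=m_\bx$. It remains to define the control of the follower.

As in \cite{Munoz}, we recouple the two systems at the times $s_l=lN^{-2}$, $l\geq0$. We select measurably an optimal plan between $m_{s_l}$ and the labelled particles \cite[Corollary 5.22]{Villani}, and we sample from it with an unused uniform variable. This gives a $\cG_{s_l}\otimes\cF'_{s_l}$-measurable index $I_{s_l}$ such that, almost surely,
\begin{equation}\label{eq:index}
\PP'(I_{s_l}=i)=\frac1N\quad\text{for all }i,\qquad \E'\rho\big(X^{I_{s_l}}_{s_l},Y_{s_l}\big)=\Was(\mu_{s_l},m_{s_l}).
\end{equation}
In case (M) this index is $\cF_{s_l}\otimes\cF'_{s_l}$-measurable. We set $I_t=I_{s_l}$ on $[s_l,s_{l+1})$.

We also allow for a \emph{correction} $c$, which is a process on $\Omega\times\Omega'$ with $|c|\leq1$. In case (P) it has the form $c=c^\iota$, where each $c^i$ is $\cG$-progressive. In case (M) it is $\cF\otimes\cF'$-progressive. A non-zero correction is needed only in Section \ref{sec:one}. The control of the follower is
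\begin{equation}\label{eq:follower}
\begin{aligned}
&\text{(P)}\qquad \beta_t=v_t, &&\text{where } v_t=\alpha^{I_t}_t+c^{I_t}_t,\\
&\text{(M)}\qquad \alpha^i_t=N\,\E'\big[v_t\one_{I_t=i}\big], &&\text{where } v_t=\beta_t-c_t.
\end{aligned}
\end{equation}
It is bounded by $R+1$ and it is admissible. Equations \eqref{eq:pair}--\eqref{eq:follower} are solved successively on the intervals of the grid. The distance between the two systems is measured by
\[
\ell_t=\E'\rho\big(X^{I_t}_t,Y_t\big)\geq\Was(\mu_t,m_t).
\]

\begin{lemma}\label{lem:tracking}
Define $J_t$ by $\langle\psi,J_t\rangle=\E'[c_t\cdot\psi(Z_t)]$, and let $\Sigma_\varepsilon$ be given by \eqref{eq:Xi} and \eqref{eq:S}. Then, for all $\varepsilon\in(0,1]$,
\[
\sup_{t\leq T}\|\ell_t\|_2\leq C\big(\varepsilon+N^{-1}+\Sigma_\varepsilon^{1/2}\big).
\]
\end{lemma}

\begin{proof}
In both cases, \eqref{eq:index} and \eqref{eq:follower} give
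\[
\frac1N\sum_i\alpha^i_t\cdot D\varphi(X^i_t)-\E'\big[\beta_t\cdot D\varphi(Y_t)\big]
=\E'\big[v_t\cdot\big(D\varphi(X^{I_t}_t)-D\varphi(Y_t)\big)\big]-\langle D\varphi,J_t\rangle.
\]
Let $\xi_t$ be the representative of $X^{I_t}_t-Y_t$ modulo $\Z^d$ which lies in $[-\frac12,\frac12)^d$. The first term on the right equals
\[
\E'\int_0^1v_t\cdot D^2\varphi(Y_t+h\xi_t)\,\xi_t\,dh=:\langle D^2\varphi,Q_t\rangle,
\]
and $\|Q_t\|_{TV}\leq C\ell_t$. By It\^o's formula, $\mu-m$ therefore satisfies \eqref{eq:spde}.

For $t\in[s_l,s_{l+1})$, \eqref{eq:index} and the triangle inequality give
\[
\ell_t\leq\Was(\mu_t,m_t)+\frac2N\sum_i|X^i_t-X^i_{s_l}|+2\,\E'|Y_t-Y_{s_l}|.
\]
The coefficients in \eqref{eq:pair} are bounded, so $\|\ell_t\|_2\leq\|\Was(\mu_t,m_t)\|_2+C/N$. We conclude with Proposition \ref{prop:linear} and Lemma \ref{lem:gronwall}.
\end{proof}

We now compare the costs. The price of the correction is
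\[
\Pi=\int_0^T\EE\big[L(Z_t,u_t\pm c_t,e_t)-L(Z_t,u_t,e_t)\big]\,dt,
\]
with the sign $+$ in case (P) and the sign $-$ in case (M).

\begin{lemma}\label{lem:cost}
The value of the follower's problem, namely $U(\theta,m_\bx)$ in case (P) and $V^N(\theta,\bx)$ in case (M), is at most
\[
\cJ(u)+\Pi+C\sup_{t\leq T}\|\ell_t\|_2.
\]
\end{lemma}

\begin{proof}
In case (P), since $I_t$ is uniform under $\PP'$,
\[
\E'L(Y_t,\beta_t,e_t)\leq\E'L(X^{I_t}_t,v_t,e_t)+C\ell_t=\E'L(Z_t,u_t+c_t,e_t)+C\ell_t.
\]
In case (M), Jensen's inequality gives
\[
\frac1N\sum_iL(X^i_t,\alpha^i_t,e_t)\leq\E'L(X^{I_t}_t,v_t,e_t)\leq\E'L(Z_t,u_t-c_t,e_t)+C\ell_t.
\]
So the cost of the follower, computed with the environment $e$ in both $L$ and $G$, satisfies the announced bound.

Now use the same process \eqref{eq:follower} as an open-loop control in the true dynamics, which are \eqref{eq:meanfield} in case (P) and \eqref{eq:particles} in case (M). We apply Lemma \ref{lem:stability}(i) to the resulting population, taking for $\bar Z$ the follower and for $\bar e$ the environment of the leader. The states and the environments differ in $L^2$ by at most $C\sup_t\|\Was(\mu_t,m_t)\|_2\leq C\sup_t\|\ell_t\|_2$. The control is bounded, so by Hypothesis \ref{hyp:costs} the costs differ by a quantity of the same order.
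\end{proof}

\subsection{The rate in arbitrary dimension}

\begin{thm}\label{thm:general}
Under Hypotheses \ref{hyp:dynamics} and \ref{hyp:costs}, there is a constant $C$ such that, for all $N\geq1$, $\theta\in\R^{d'}$ and $\bx\in(\T^d)^N$,
\[
\big|V^N(\theta,\bx)-U(\theta,m_\bx)\big|\leq Cr_N,\qquad
r_N=\begin{cases}N^{-1/2}&\text{if }d=1,\\ N^{-1/2}\sqrt{\log(1+N)}&\text{if }d=2,\\ N^{-1/d}&\text{if }d\geq3.\end{cases}
\]
\end{thm}

\begin{proof}
Take $c=0$, so that $\Pi=0$ and $J=0$. The $W^i$ are independent, hence
\[
S(k)\leq\frac{C|k|^2}{N}\int_0^\infty e^{-8\pi^2|k|^2s}\,ds\leq\frac CN.
\]
The sum $\sum_{k\neq0}|k|^{-2}\langle\varepsilon k\rangle^{-2d-4}$ is at most $C$ if $d=1$, at most $C\log(1+1/\varepsilon)$ if $d=2$, and at most $C\varepsilon^{2-d}$ if $d\geq3$. With $\varepsilon=N^{-1/d}$, Lemma \ref{lem:tracking} gives $\sup_t\|\ell_t\|_2\leq Cr_N$. We insert this in Lemma \ref{lem:cost} and take the infimum over leaders, using Lemma \ref{lem:bounded}. Case (P) gives $U\leq V^N+Cr_N$, and case (M) gives $V^N\leq U+Cr_N$.
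\end{proof}

\begin{remark}\label{rem:optimal}
For $d\geq2$ this rate is optimal. Indeed, Munoz \cite{Munoz} shows that $r_N$ cannot be replaced by a sequence of smaller order when $\sigma=\sqrt2I_d$ and $\gamma=0$, for costs which satisfy Hypothesis \ref{hyp:costs}. For $d\geq3$ the obstruction goes back to \cite{DDJ}.
\end{remark}

\section{The one-dimensional case}\label{sec:one}
From now on $d=1$. The rate depends on how cheap it is to perturb a control, which we quantify by an exponent $p\in[1,2]$.

\begin{hyp}\label{hyp:smooth}
For every $M>0$ there is $C_M$ such that, for all $(x,e)$, $|a|\leq M$ and $|h|\leq1$,
\[
L(x,a+h,e)+L(x,a-h,e)-2L(x,a,e)\leq C_M|h|^p.
\]
\end{hyp}

For $p=1$ this follows from Hypothesis \ref{hyp:costs}. It holds with $p=2$ whenever the Hamiltonian is uniformly convex, as in \cite{DDJ,Munoz}.

\subsection{Construction of the correction}
Set
\[
K=\big\lfloor N^{\frac{p-1}{3p+1}}\big\rfloor,\qquad \tau=K^{-2},\qquad t_n=n\tau,
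\]
and note that $1\leq K\leq N^{1/7}$. We cut the circle into the arcs $\T_j=[y_j,y_{j+1})$, where $y_j=j/K$ and $0\leq j<K$. At each time $t_n$ we divide the leader into groups according to its position. Let $\bj_n$ be the index of the arc which contains $Z_{t_n}$, and let
\[
q_{n,j}=\PP'(\bj_n=j)
\]
be the mass of the group $(n,j)$. This group is \emph{heavy} if $q_{n,j}\geq K^{-2}$. For each $n$, the groups which are not heavy have total mass at most $1/K$.

For each heavy group we average the idiosyncratic noise over an \emph{observation} interval $O_n$, and we use the result as a drift during an \emph{action} interval $A_n$. The two cases differ in the order of these intervals:
\[
\begin{array}{llll}
\text{(P)}\quad & A_n=[t_n,t_{n+1}),\quad & O_n=[t_{n+1},t_{n+2}),\quad & \iota_s=\iota,\\[2pt]
\text{(M)} & O_n=[t_n,t_{n+1}), & A_n=[t_{n+1},t_{n+2}), & \iota_s=I_s.
\end{array}
\]
In both cases $\iota_s$ is the particle attached to $Z$ at time $s$. For $s\in O_n$, the share of particle $i$ which belongs to the group $(n,j)$ is
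\[
\lambda^i_{n,j}(s)=N\,\PP'(\iota_s=i,\ \bj_n=j).
\]
These weights lie in $[0,1]$. They satisfy $\sum_j\lambda^i_{n,j}=1$ and $\sum_i\lambda^i_{n,j}=Nq_{n,j}$. We define
\begin{equation}\label{eq:correction}
\tilde c_{n,j}=\frac{\sigma_{t_n}(y_j)}{Nq_{n,j}\tau}\sum_{i=1}^N\int_{O_n}\lambda^i_{n,j}(s)\,dW^i_s
\end{equation}
if $(n,j)$ is heavy, and $\tilde c_{n,j}=0$ otherwise. For $s\in A_n$ we set $\tilde c_s=\tilde c_{n,\bj_n}$. In case (M) we also set $\tilde c_s=0$ for $s<\tau$. The correction $c_s$ is the projection of $\tilde c_s$ on $[-1,1]$.

Let us check that this correction is allowed. In case (P) we have $\lambda^i_{n,j}=\one_{\T_j}(X^i_{t_n})$. The integral in \eqref{eq:correction} is then $\one_{\T_j}(X^i_{t_n})(W^i_{t_{n+2}}-W^i_{t_{n+1}})$, which is $\cG_{t_n}$-measurable. So the correction anticipates $\bW$ but not $B$. In case (M), $\tilde c_{n,j}$ is $\cF_{t_{n+1}}$-measurable and involves the follower only before $t_{n+1}$. The follower and the correction are then constructed together, by induction on $n$.

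Let $o_n$ be the left endpoint of $O_n$. The estimates below rest on the following property:
\begin{equation}\label{eq:known}
\text{$(Z_s,u_s,e_s)$ is $\cH_{o_n}\otimes\cF'_\infty$-measurable for every $s<\sup A_n$.}
\end{equation}
In case (P) it holds because $A_n$ ends at $o_n$. In case (M) we choose the leader among the controls which do not depend on $\bW$, and then it holds because the leader is a function of $(B,\omega')$. This choice does not change the infimum $U$, and it is preserved by the truncation in Lemma \ref{lem:bounded}.

\begin{lemma}\label{lem:price}
For all $s$ we have $\EE|\tilde c_s|^2\leq CK^3/N$ and $\EE|c_s-\tilde c_s|^2\leq CN^{-2}$. Under Hypothesis \ref{hyp:smooth},
\[
\Pi\leq C\big((K^3/N)^{p/2}+N^{-1}\big).
\]
\end{lemma}

\begin{proof}
The sum in \eqref{eq:correction} is the increment over $O_n$ of an $\cH$-martingale, whose quadratic variation on $O_n$ is at most $Nq_{n,j}\tau$. The factor in front of it is $\cH_{o_n}$-measurable. For heavy groups and $r\geq2$, we deduce that
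\[
\E[\tilde c_{n,j}\,|\,\cH_{o_n}]=0,\qquad \E\big[|\tilde c_{n,j}|^r\,|\,\cH_{o_n}\big]\leq C_r(Nq_{n,j}\tau)^{-r/2}.
\]
Let $s\in A_n$. With $r=2$ we get $\EE|\tilde c_s|^2=\E\sum_jq_{n,j}|\tilde c_{n,j}|^2\leq CK/(N\tau)=CK^3/N$. Heavy groups satisfy $(Nq_{n,j}\tau)^{-1}\leq K^4/N\leq N^{-3/7}$, so with $r=10$ we get
\[
\EE|c_s-\tilde c_s|^2\leq\EE|\tilde c_s|^{10}\leq CN^{-15/7}\leq CN^{-2}.
\]

Let $g_s$ be the right derivative of $L(Z_s,\cdot,e_s)$ at $u_s$. It is bounded, by Hypothesis \ref{hyp:costs}. Convexity gives $L(Z_s,u_s\mp c_s,e_s)\geq L(Z_s,u_s,e_s)\mp g_sc_s$. Together with Hypothesis \ref{hyp:smooth}, this yields
\[
L(Z_s,u_s\pm c_s,e_s)-L(Z_s,u_s,e_s)\leq\pm g_s\tilde c_s+C|c_s-\tilde c_s|+C|\tilde c_s|^p.
\]
By \eqref{eq:known}, $\E'[g_s\one_{\bj_n=j}]$ is $\cH_{o_n}$-measurable. Therefore
\[
\EE[g_s\tilde c_s]=\sum_j\E\big[\E'[g_s\one_{\bj_n=j}]\,\tilde c_{n,j}\big]=0.
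\]
The two other terms are bounded by the first part of the lemma and H\"older's inequality.
\end{proof}

\subsection{The improved rate}
We now show that the correction cancels most of the noise at the frequencies below $K$.

\begin{lemma}\label{lem:cancel}
With the above correction, $\sup_{t\leq T}\|\ell_t\|_2\leq C(NK)^{-1/2}$.
\end{lemma}

\begin{proof}
\textit{Step 1: $z_t(k)$ is almost a single stochastic integral.}
Fix $t\leq T$ and $k\neq0$, and set
\[
\varpi(s)=e^{-4\pi^2k^2(t-s)}\one_{s\leq t},\qquad f_s(x)=\varpi(s)\chi_k(x).
\]
By \eqref{eq:Xi} and \eqref{eq:S}, we have $z_t(k)=-2\pi\mathrm ik(\mathcal M+\mathcal R)$, where
\[
\mathcal M=\frac1N\sum_i\int_0^\infty(f_s\sigma_s)(X^i_s)\,dW^i_s-\int_0^\infty\E'[\tilde c_sf_s(Z_s)]\,ds,\qquad
\mathcal R=\int_0^\infty\E'[(\tilde c_s-c_s)f_s(Z_s)]\,ds.
\]
Lemma \ref{lem:price} gives $\|\mathcal R\|_2\leq C/(Nk^2)$. For a heavy group let
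\[
\bar f_{n,j}=\frac1{q_{n,j}\tau}\int_{A_n}\E'\big[f_s(Z_s)\one_{\bj_n=j}\big]\,ds,
\]
and let $\bar f_{n,j}=0$ for the other groups. By \eqref{eq:known} this variable is $\cH_{o_n}$-measurable, so it can be moved inside the integral in \eqref{eq:correction}:
\[
\int_{A_n}\E'[\tilde c_sf_s(Z_s)]\,ds=\sum_jq_{n,j}\tau\,\bar f_{n,j}\,\tilde c_{n,j}
=\frac1N\sum_i\int_{O_n}\sum_j\lambda^i_{n,j}(s)\,\bar f_{n,j}\,\sigma_{t_n}(y_j)\,dW^i_s.
\]
It follows that $\mathcal M=\frac1N\sum_i\int_0^\infty H^i_s\,dW^i_s$, for the $\cH$-progressive integrands
\[
H^i_s=\sum_j\lambda^i_{n,j}(s)\big[(f_s\sigma_s)(X^i_s)-\bar f_{n,j}\,\sigma_{t_n}(y_j)\big],\qquad s\in O_n.
\]
In case (P) the interval $[0,\tau)$ is not an observation interval, and there $H^i_s=(f_s\sigma_s)(X^i_s)$. Let $\Theta(s)=\frac1N\sum_i\E|H^i_s|^2$. It\^o's isometry gives
\begin{equation}\label{eq:isometry}
\E|z_t(k)|^2\leq\frac{Ck^2}N\int_0^\infty\Theta(s)\,ds+\frac C{N^2}.
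\end{equation}
Moreover, by Jensen's inequality and the definition of the weights,
\begin{equation}\label{eq:Theta}
\Theta(s)\leq\EE\,\big|(f_s\sigma_s)(X^{\iota_s}_s)-\bar f_{n,\bj_n}\,\sigma_{t_n}(y_{\bj_n})\big|^2,\qquad s\in O_n.
\end{equation}

\smallskip
\noindent\textit{Step 2: a first bound.}
We have $|\bar f_{n,j}|^2\leq\tau^{-1}\int_{A_n}\varpi^2$. Hence $\int\Theta\leq C\int\varpi^2\leq C/k^2$, and \eqref{eq:isometry} gives
\begin{equation}\label{eq:crude}
S(k)\leq C/N\qquad\text{for all }k\neq0.
\end{equation}
Lemma \ref{lem:tracking} with $\varepsilon=1/N$ then shows that $\|\ell_s\|_2\leq CN^{-1/2}\leq C\tau$ for $s\leq T$. In case (P) we have $X^{\iota_s}_s=Z_s$. In case (M) we have $\E'\rho(X^{\iota_s}_s,Z_s)^2\leq\ell_s$, because $\rho\leq1$. So in both cases
\begin{equation}\label{eq:close}
\EE\,\rho(X^{\iota_s}_s,Z_s)^2\leq C\tau,\qquad s\leq T.
\end{equation}

\smallskip
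\noindent\textit{Step 3: low frequencies.}
Let $|k|\leq K$, and let $n$ be such that $t_{n+2}\leq t$. Since $k^2\tau\leq|k|/K\leq1$, the function $\varpi$ varies by a bounded factor on $[t_n,t_{n+2}]$. For $s$ in this interval and $x,y\in\T$,
\begin{gather*}
|f_s(x)-f_{t_n}(y)|\leq C\varpi(t_n)|k|\big(K^{-1}+\rho(x,y)\big),\\
|\sigma_s(x)-\sigma_{t_n}(y)|\leq C\big(\rho(x,y)+\dd(e_s,e_{t_n})\big).
\end{gather*}
The leader has bounded coefficients and $\rho(Z_{t_n},y_{\bj_n})\leq1/K$. Together with \eqref{eq:close}, this gives for the same $s$
\[
\EE\big[\rho(Z_s,y_{\bj_n})^2+\rho(X^{\iota_s}_s,y_{\bj_n})^2+\dd(e_s,e_{t_n})^2\big]\leq CK^{-2}.
\]
Consequently, for $s\in O_n$,
\[
\EE\,\big|(f_s\sigma_s)(X^{\iota_s}_s)-(f_{t_n}\sigma_{t_n})(y_{\bj_n})\big|^2\leq C\varpi(t_n)^2\,\frac{k^2}{K^2}.
\]
For the average $\bar f$, we use Jensen's inequality on the heavy groups, and the bound $1/K$ on the mass of the others:
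\begin{align*}
\EE\,\big|\bar f_{n,\bj_n}-f_{t_n}(y_{\bj_n})\big|^2
&\leq\frac1\tau\int_{A_n}\EE\,\big|f_s(Z_s)-f_{t_n}(y_{\bj_n})\big|^2\,ds+\frac{\varpi(t_n)^2}K\\
&\leq C\varpi(t_n)^2\Big(\frac{k^2}{K^2}+\frac1K\Big).
\end{align*}
By \eqref{eq:Theta}, we obtain $\Theta(s)\leq C\varpi(s)^2(k^2/K^2+1/K)$ on $O_n$.

If $t_n>t$, then $\Theta$ vanishes on $O_n$. The times not yet covered belong to $[0,\tau)$, or to one of the at most two intervals $O_n$ with $t_n\leq t<t_{n+2}$. Since $\Theta$ is bounded, they contribute at most $C\tau$ to its integral. Thus $\int\Theta\leq C(K^{-2}+K^{-1}k^{-2})$, and \eqref{eq:isometry} gives
\begin{equation}\label{eq:fine}
S(k)\leq\frac CN\Big(\frac{k^2}{K^2}+\frac1K\Big),\qquad 1\leq|k|\leq K.
\end{equation}

\smallskip
\noindent\textit{Step 4: conclusion.}
We use \eqref{eq:fine} for $|k|\leq K$ and \eqref{eq:crude} for $|k|>K$. This gives
\[
\Sigma_\varepsilon\leq\sum_{k\neq0}\frac{S(k)}{k^2}\leq\frac C{NK}.
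\]
We conclude by Lemma \ref{lem:tracking} with $\varepsilon=1/N$.
\end{proof}

\begin{thm}\label{thm:one}
Let $d=1$ and $p\in[1,2]$. Under Hypotheses \ref{hyp:dynamics}, \ref{hyp:costs} and \ref{hyp:smooth}, there is a constant $C$ such that, for all $N\geq1$, $\theta\in\R^{d'}$ and $\bx\in\T^N$,
\[
\big|V^N(\theta,\bx)-U(\theta,m_\bx)\big|\leq CN^{-\frac{2p}{3p+1}}.
\]
In particular, the rate is $N^{-4/7}$ when $p=2$.
\end{thm}

\begin{proof}
We combine Lemmas \ref{lem:cost}, \ref{lem:price} and \ref{lem:cancel}, and take the infimum over leaders in each of the cases (P) and (M). This gives
\[
\big|V^N(\theta,\bx)-U(\theta,m_\bx)\big|\leq C\big((NK)^{-1/2}+(K^3/N)^{p/2}+N^{-1}\big).
\]
By the choice of $K$, the first two terms are both of order $N^{-2p/(3p+1)}$, and the third is smaller.
\end{proof}

\subsection{Optimality of the exponent}
Let $\Leb$ be the uniform measure on $\T$. We use the running cost $\Was(\cdot,\Leb)$. For $p=2$ this cost is treated in \cite{Munoz} by a Cole--Hopf transform and a ground state estimate. We give a direct argument which applies to every $p$. It starts from the fact that Brownian particles cannot stay very evenly spread.

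\begin{lemma}\label{lem:spread}
There is $c_1>0$ with the following property. Let $1\leq K\leq N$ be integers, $\tau=K^{-2}$ and $\bx\in\T^N$. Let $\bar\mu$ be the empirical measure of the points $x^i+W^i_\tau$. Then
\[
\Was(m_\bx,\Leb)+\E\,\Was(\bar\mu,\Leb)\geq c_1(NK)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_j$ be equal to the distance to $K^{-1}\Z$ on the arc $\T_j$, and to $0$ elsewhere. Every sum $\sum_j\pm\varphi_j$ is $1$-Lipschitz, so for every $\mu$
\[
\Was(\mu,\Leb)\geq\sum_j\Big|\langle\varphi_j,\mu\rangle-\frac1{4K^2}\Big|.
\]
If $\T_j$ contains fewer than $N/(4K)$ of the points $x^i$, then $\langle\varphi_j,m_\bx\rangle\leq1/(8K^2)$. If this happens for at least half of the arcs, then $\Was(m_\bx,\Leb)\geq1/(16K)\geq(NK)^{-1/2}/16$, and we are done.

Otherwise, at least half of the arcs contain $N/(4K)$ points or more. Let $\T_j$ be such an arc, and let $n$ be the number of its points. For $x^i\in\T_j$, the variable $K\varphi_j(x^i+W^i_\tau)$ lies in $[0,1]$. Its variance is at least a universal constant $c>0$, because the density of $K(x^i+W^i_\tau)-j$ is bounded below on $[0,1]$. The centred sum $\zeta$ of these $n$ independent variables satisfies $\E\zeta^2\geq cn$ and $\E\zeta^4\leq3n^2$. By H\"older's inequality,
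\[
\E|\zeta|\geq(\E\zeta^2)^{3/2}(\E\zeta^4)^{-1/2}\geq c'\sqrt n.
\]
Since $\zeta$ is centred, $\E|\zeta+a|\geq\max(|a|,\E|\zeta|-|a|)\geq\frac12\E|\zeta|$ for every $a\in\R$. Conditioning on the other particles, we get
\[
\E\Big|\langle\varphi_j,\bar\mu\rangle-\frac1{4K^2}\Big|\geq\frac{c'\sqrt n}{2NK}\geq\frac{c'}{4K}(NK)^{-1/2}.
\]
It remains to sum over these arcs.
\end{proof}

\begin{thm}\label{thm:lower}
Let $d=1$, $p\in[1,2]$ and $\sigma=1$. Let $\gamma,b,\eta$ satisfy Hypothesis \ref{hyp:dynamics}, with $\gamma$ independent of $x$. Let
\[
L(x,a,\theta,m)=|a|^p+|a|^2+\Was(m,\Leb),\qquad G=0,\qquad x^i=i/N.
\]
Then Hypotheses \ref{hyp:costs} and \ref{hyp:smooth} hold, and there is $c>0$ such that, for all large $N$,
\[
V^N(\theta,\bx)-U(\theta,m_\bx)\geq cN^{-\frac{2p}{3p+1}}.
\]
\end{thm}

\begin{proof}
Hypothesis \ref{hyp:costs} is clear, and Hypothesis \ref{hyp:smooth} follows from $|a+h|^p+|a-h|^p\leq2|a|^p+2|h|^p$. With the control $\beta=0$, the measure $m_t$ is a translate of the convolution of $m_\bx$ with a Gaussian. Hence $U(\theta,m_\bx)\leq T\,\Was(m_\bx,\Leb)\leq T/N$.

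Fix an integer $K_0$ with $K_0^{-2}\leq T/2$. Let $K=K_0\lfloor N^{(p-1)/(3p+1)}\rfloor$ and $\tau=K^{-2}$. For an arbitrary particle control, set
\[
F(t)=\E\,\Was(\mu_t,\Leb),\qquad a(t)=\frac1N\sum_i\E|\alpha^i_t|.
\]
The common noise shifts all the particles by the same amount, and $\Leb$ is invariant under translations. Lemma \ref{lem:spread}, applied conditionally on $\cF_t$, therefore gives
\[
F(t)+F(t+\tau)+\int_t^{t+\tau}a(s)\,ds\geq c_1(NK)^{-1/2}.
\]
Integrating over $t\in[0,T-\tau]$, we obtain
\[
2\int_0^TF+\tau\int_0^Ta\geq\frac{c_1T}2(NK)^{-1/2}.
\]
So either $\int_0^TF\geq c(NK)^{-1/2}$ or $\int_0^Ta\geq c(K^3/N)^{1/2}$. By Jensen's inequality the cost is at least $\int_0^TF+T^{1-p}(\int_0^Ta)^p$. In both cases it is at least $cN^{-2p/(3p+1)}$. This proves the result, since $2p/(3p+1)<1$.
\end{proof}

\subsection{Comparison with previous results}
For constant volatilities and the costs considered in \cite{Munoz}, Theorem \ref{thm:general} is the main theorem of that paper. In that case the constant of \cite{Munoz} is uniform in the intensity of the common noise, whereas ours depends on $\gamma$. In dimension one, the best bound available with a common noise was $N^{-1/2}$, for an additive noise \cite{Munoz}. Theorem \ref{thm:one} lowers it to the optimal order $N^{-4/7}$, for all the volatilities allowed by Hypothesis \ref{hyp:dynamics}. The special case $\gamma=0$ also removes the factor $\log^{1/7}(1+N)$ from the bound of \cite{Munoz} without common noise, as was conjectured there.

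Optimality in Remark \ref{rem:optimal} and Theorem \ref{thm:lower} refers to the class of data. We do not claim that the rates are attained for each fixed pair $(\sigma,\gamma)$. Finally, the ellipticity of $\sigma$ is used in both Lemma \ref{lem:bismut} and Proposition \ref{prop:linear}, and our results do not cover a degenerate idiosyncratic noise or controlled volatilities.

\end{document}
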